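\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}

\title{Two tripods make a Morse subset strongly contracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sisto and Zalloum that a subset of an injective metric space is Morse exactly when it is strongly contracting. The proof takes the centres of two tripods and applies the Morse property once, to a path made of three geodesics. It is valid in every geodesic space in which any three points span a tripod. It also shows that it is enough to test the Morse property on $(\lambda,0)$-quasi-geodesics for a single $\lambda>1$, which is optimal.
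\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Morse and strongly contracting subsets}
A quasiconvex subset $Y$ of a hyperbolic space has two features that make sense in any metric space. Quasi-geodesics with endpoints on $Y$ stay near $Y$, that is, $Y$ is \emph{Morse}. Balls that miss $Y$ have uniformly bounded projections to $Y$, that is, $Y$ is \emph{strongly contracting}. The second property always implies the first. The converse fails in general, even in some Cayley graphs of mapping class groups \cite{RV}, but it holds in CAT(0) spaces \cite{Sultan,CS,Cashen} and in finite-dimensional CAT(0) cube complexes with the combinatorial metric \cite{Gen1}.

\subsection*{Injective spaces}
Sisto and Zalloum proved the converse for injective spaces, the spaces whose closed balls have the Helly property. This applies in particular to the injective spaces on which mapping class groups act properly and coboundedly \cite{HHP}. Our purpose is to give a simpler proof of their theorem.

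\begin{introthm}[{\cite[Theorem 1]{SZ}}]\label{thm:main}
Let $X$ be an injective metric space and let $Y\subseteq X$. If $Y$ is $M$-Morse, then it is $D$-strongly contracting for some $D$ depending only on $M$. If $Y$ is $D$-strongly contracting, then it is $M$-Morse for some $M$ depending only on $D$.
\end{introthm}

We obtain $D=6M(3,0)+6$. The idea is visible in the $\ell^1$ plane, where a coordinate axis fails to be Morse because one can go around three sides of a large square resting on it. Suppose that $a,b\in Y$ are projections of the centre and of another point of a ball that misses $Y$. Using two tripods, we join $a$ to $b$ by a path that behaves like those three sides. The Morse property bounds its two outer sides, and the middle side is no longer than the first.

The only property of $X$ that we use is that it is geodesic and that any three points span a tripod. The same construction gives the following refinement.

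\begin{introthm}\label{thm:sharp}
Let $X$ be a geodesic space with tripods, for example an injective space or a geodesic median space, and let $\lambda>1$. If all $(\lambda,0)$-quasi-geodesics with endpoints on $Y\subseteq X$ stay within distance $K$ of $Y$, then $Y$ is $D$-strongly contracting for some $D$ depending only on $\lambda$ and $K$.
\end{introthm}

For injective spaces and $\lambda=9$ this is \cite[Corollary 3.5]{SZ}. The statement is false for $\lambda=1$.

\subsection*{Earlier proofs}
The proof in \cite{SZ} has three stages. The first is a reverse triangle inequality for projections. The second shows that every geodesic from a point to $Y$ passes near the projection of that point; it uses Lang's conical bicombing \cite{Lang} and two applications of a concatenation lemma from \cite{QRT}. The third deduces contraction as in \cite{CS}, using the bicombing again. We need neither the two intermediate statements, nor the bicombing, nor the lemma from \cite{QRT}.

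More recently, Dru\c{t}u, Spriano and Zbinden \cite{DSZ} showed that Morse quasi-geodesics are strongly contracting in spaces with a bounded geodesic combing, which include injective spaces, and in geodesic median spaces. They deduce this from their theory of navigable path systems, which also covers spaces without tripods.

Several ingredients below are borrowed. Lemmas \ref{lem:proj} and \ref{lem:tripods} are standard and also appear in \cite{SZ}; we include their short proofs. Stopping along a geodesic from $x$ when the distance from $x$ equals the distance from $x$ to its projection is a device from \cite[Lemma 3.3]{SZ}. Testing the Morse property on a detour between two projection points is the strategy of \cite{Sultan,Cashen}, and flat rectangles resting on a convex subcomplex are the obstruction to contraction in Genevois's work on cube complexes \cite{Gen2}. The contribution of this note is the choice of the two tripods, which produces a quasi-geodesic detour directly.

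\subsection*{Outline}
Section \ref{sec:prelim} contains the definitions and the classical implication from strongly contracting to Morse. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} (=Theorem \ref{thm:body}) and then Theorem \ref{thm:sharp} (=Corollary \ref{cor:sharp}). The proofs do not rely on any of the cited results.

\section{Preliminaries}\label{sec:prelim}

Balls $B(x,r)$ are closed, and $Y$ is always a non-empty subset of a metric space $X$. We write $[x,y]$ for a geodesic from $x$ to $y$, $|\alpha|$ for the length of a path $\alpha$, and $\alpha\beta$ for a concatenation. Concatenations of geodesics are parametrised by arc length.

\begin{definition}(Injective spaces)
The space $X$ is \emph{injective} if every family of balls $B(x_i,r_i)$, with $r_i\geq0$ and $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$, has a common point.
\end{definition}

\begin{definition}(Tripods)
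A \emph{median} of $x_1,x_2,x_3\in X$ is a point $m$ such that $d(x_i,x_j)=d(x_i,m)+d(m,x_j)$ whenever $i\neq j$. A geodesic space \emph{has tripods} if every triple of points has a median, not necessarily unique.
\end{definition}

Thus $[x_i,m][m,x_j]$ is a geodesic for $i\neq j$, whichever geodesics are chosen for the two pieces.

\begin{definition}(Projections and strong contraction)
For $x\in X$, let $\pi_Y(x)$ be the non-empty set of all $a\in Y$ with $d(x,a)\leq d(x,Y)+1$. For $B\subseteq X$, let $\pi_Y(B)=\bigcup_{x\in B}\pi_Y(x)$. We call $Y$ \emph{$D$-strongly contracting} if $\diam\pi_Y(B)\leq D$ whenever $B$ is a ball that misses $Y$.
\end{definition}

\begin{lemma}\label{lem:proj}
If $a\in\pi_Y(x)$ and $p$ lies on a geodesic from $x$ to $a$, then $d(p,a)\leq d(p,Y)+1$.
\end{lemma}

\begin{proof}
We have $d(p,a)=d(x,a)-d(x,p)\leq d(x,Y)+1-d(x,p)\leq d(p,Y)+1$.
\end{proof}

\begin{definition}(Morse)
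For $\lambda\geq1$ and $\kappa\geq0$, a \emph{$(\lambda,\kappa)$-quasi-geodesic} is a map $q$ from a compact interval to $X$ such that
$$|s-t|/\lambda-\kappa\leq d(q(s),q(t))\leq\lambda|s-t|+\kappa$$
for all $s,t$. Given a function $M$, we call $Y$ \emph{$M$-Morse} if, for all $\lambda$ and $\kappa$, every $(\lambda,\kappa)$-quasi-geodesic with endpoints on $Y$ stays within distance $M(\lambda,\kappa)$ of $Y$.
\end{definition}

The next fact is classical and has nothing to do with injectivity; see \cite[Lemma 3.3]{Sultan} or \cite[Theorem 1.4]{ACGH}. We recall the usual argument.

\begin{lemma}\label{lem:converse}
In any metric space, a $D$-strongly contracting subset $Y$ is $M$-Morse for some $M$ depending only on $D$.
\end{lemma}

\begin{proof}
Let $q\colon I\to X$ be a $(\lambda,\kappa)$-quasi-geodesic with endpoints on $Y$. Set $\tau=\lambda(D+1)$ and $R=\lambda\tau+\kappa$, and suppose that $d(q(t),Y)>R$. Move away from $t$ in both directions in steps of size $\tau$, shortening a step if it would leave $I$. In each direction, stop as soon as the image under $q$ is within $R$ of $Y$. This gives parameters $t_0<\dots<t_n$ with $n\geq2$, one of which is $t$, such that $t_n-t_0\geq(n-2)\tau$.

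Any two consecutive points $q(t_i),q(t_{i+1})$ are at most $R$ apart, and one of them is further than $R$ from $Y$. So they lie in a ball that misses $Y$, and their projections are at most $D$ apart. Therefore
$$(n-2)(D+1)-\kappa\leq d(q(t_0),q(t_n))\leq 2(R+1)+nD,$$
which gives $n\leq 2R+2D+\kappa+4$. Since $d(q(t),Y)\leq nR$, we can take $M(\lambda,\kappa)=R(2R+2D+\kappa+4)$.
\end{proof}

\section{Morse subsets are strongly contracting in spaces with tripods}\label{sec:proof}

Injectivity enters only through the following well-known lemma, which goes back to \cite{AP}.

\begin{lemma}\label{lem:tripods}(Tripods exist)
An injective space $X$ is geodesic and has tripods.
\end{lemma}

\begin{proof}
Let $x,y\in X$ and $\ell=d(x,y)$. By Zorn's lemma there is a maximal $1$-Lipschitz map $f$ from a subset of $[0,\ell]$ to $X$ with $f(0)=x$ and $f(\ell)=y$. For any $t\in[0,\ell]$, the balls $B(f(s),|s-t|)$ have a common point, which can serve as $f(t)$. So $f$ is defined on all of $[0,\ell]$, and hence is a geodesic.

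Given $x_1,x_2,x_3$, put $r_i=\frac12\big(d(x_i,x_j)+d(x_i,x_k)-d(x_j,x_k)\big)$, where $\{i,j,k\}=\{1,2,3\}$. Then $r_i+r_j=d(x_i,x_j)$, so the three balls $B(x_i,r_i)$ have a common point, and any such point is a median.
\end{proof}

The next lemma says that a path resembling three sides of a rectangle is a quasi-geodesic. It holds in any metric space, and Theorem \ref{thm:main} only needs the case $\epsilon=1$.

\begin{lemma}\label{lem:three}(Three sides)
Let $\alpha=[a,m]$, $\beta=[m,z]$ and $\gamma=[z,b]$ be such that both $\alpha\beta$ and $\beta\gamma$ are geodesics. If $|\alpha|\leq\epsilon|\beta|$ for some $\epsilon>0$, then $\alpha\beta\gamma$ is a $(1+2\epsilon,0)$-quasi-geodesic.
\end{lemma}

\begin{proof}
We only need to consider subpaths from a point $u\in\alpha$ to a point $v\in\gamma$, as all others are geodesics. Such a subpath has length $\ell=d(u,m)+|\beta|+d(z,v)$, and
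\begin{align*}
d(u,v)&\geq d(m,v)-d(u,m)=\ell-2d(u,m),\\
d(u,v)&\geq d(u,z)-d(z,v)=\ell-2d(z,v).
\end{align*}
Averaging the two lines gives $d(u,v)\geq|\beta|$. The first line then gives
$$\ell\leq d(u,v)+2|\alpha|\leq d(u,v)+2\epsilon|\beta|\leq(1+2\epsilon)\,d(u,v).\qedhere$$
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-1.5,0)--(3.1,0) node[right]{$Y$};
\draw[gray] (0,1.6)--(0,3.2)--(1.6,3.2);
\draw[gray] (1.6,1.6)--(1.6,3.8);
\draw[very thick] (0,0)--node[left]{$\alpha$}(0,1.6)
  --node[above]{$\beta$}(1.6,1.6)--node[right]{$\gamma$}(1.6,0);
\fill (0,0) circle (1.7pt) node[below]{$a$};
\fill (1.6,0) circle (1.7pt) node[below]{$b$};
\fill (0,1.6) circle (1.7pt) node[left]{$m$};
\fill (1.6,1.6) circle (1.7pt) node[right]{$z$};
\fill (0,3.2) circle (1.7pt) node[left]{$x$};
\fill (1.6,3.2) circle (1.7pt) node[right]{$c$};
\fill (1.6,3.8) circle (1.7pt) node[right]{$y$};
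\end{tikzpicture}
\caption{The construction in the proof of Theorem \ref{thm:body}, carried out in the $\ell^1$ plane.}
\label{fig:square}
\end{figure}

We can now prove Theorem \ref{thm:main}.

\begin{theorem}\label{thm:body}
Let $X$ be a geodesic space with tripods, for instance an injective space. Every $M$-Morse subset $Y\subseteq X$ is $(6M(3,0)+6)$-strongly contracting. Conversely, every $D$-strongly contracting subset is Morse, with gauge depending only on $D$.
\end{theorem}

\begin{proof}
The converse is Lemma \ref{lem:converse}. Let $Y$ be $M$-Morse and set $K=M(3,0)$. Let $B$ be a ball with centre $x$ that misses $Y$, and fix $a\in\pi_Y(x)$. It is enough to show that $d(a,b)\leq3K+3$ whenever $y\in B$ and $b\in\pi_Y(y)$. See Figure \ref{fig:square}.

Let $c$ be a median of $x,y,b$. Then $d(x,c)\leq d(x,y)\leq d(x,a)$, since $y\in B$ and $a\notin B$. Travel from $c$ along $[c,b]$ until either the distance from $x$ equals $d(x,a)$ or we arrive at $b$, and call the stopping point $z$. Like every point of $[c,b]$, it lies on a geodesic from $x$ to $b$ and on a geodesic from $y$ to $b$.

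Let $m$ be a median of $x,a,z$, and put $\alpha=[a,m]$, $\beta=[m,z]$, $\gamma=[z,b]$. The path $\alpha\beta$ is a geodesic because $m$ is a median. The path $\beta\gamma$ is a geodesic too, because
$$d(x,b)=d(x,z)+|\gamma|=d(x,m)+|\beta|+|\gamma|.$$
Moreover $|\alpha|-|\beta|=d(x,a)-d(x,z)$, so the choice of $z$ gives
\begin{equation}\label{eq:square}
|\beta|\leq|\alpha|,\quad\text{with equality unless } z=b.
\end{equation}
Hence $\alpha\beta\gamma$ is a $(3,0)$-quasi-geodesic: if $z=b$ it is the geodesic $\alpha\beta$, and otherwise Lemma \ref{lem:three} applies with $\epsilon=1$.

This path has endpoints on $Y$, so $m$ and $z$ are within $K$ of $Y$. Since $m$ lies on a geodesic from $x$ to $a$, and $z$ lies on a geodesic from $y$ to $b$, Lemma \ref{lem:proj} gives $|\alpha|\leq K+1$ and $|\gamma|\leq K+1$. By \eqref{eq:square},
$$d(a,b)\leq|\alpha|+|\beta|+|\gamma|\leq3K+3.\qedhere$$
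\end{proof}

Stopping further along $[c,b]$ replaces the square by a thin rectangle, and this proves Theorem \ref{thm:sharp}.

\begin{corollary}\label{cor:sharp}
Let $Y$ be a subset of a geodesic space with tripods, and let $\lambda>1$. The following are equivalent, quantitatively.
\begin{enumerate}
\item $Y$ is Morse.
\item $Y$ is strongly contracting.
\item For some $K$, all $(\lambda,0)$-quasi-geodesics with endpoints on $Y$ stay within $K$ of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:converse}, (2) implies (1), and clearly (1) implies (3). Assume (3) and let $\epsilon=\min\{1,(\lambda-1)/2\}$. We repeat the proof of Theorem \ref{thm:body}, changing only the choice of $z\in[c,b]$. For any such $z$ and any median $m$ of $x,a,z$, we have
$$2|\alpha|=d(a,z)+d(x,a)-d(x,z),\qquad 2|\beta|=d(a,z)-d(x,a)+d(x,z).$$
These lengths depend continuously on $z$, and at $z=c$ they satisfy $\epsilon|\beta|\leq|\beta|\leq|\alpha|$. Travel from $c$ along $[c,b]$ until either $\epsilon|\beta|=|\alpha|$ or we arrive at $b$. Then, in place of \eqref{eq:square}, we have $\epsilon|\beta|\leq|\alpha|$ with equality unless $z=b$.

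As before, $\alpha\beta\gamma$ is either a geodesic or, by Lemma \ref{lem:three}, a $(1+2\epsilon,0)$-quasi-geodesic. In both cases it is a $(\lambda,0)$-quasi-geodesic, so $|\alpha|,|\gamma|\leq K+1$. Thus $d(a,b)\leq(2+1/\epsilon)(K+1)$, and $Y$ is $(4+2/\epsilon)(K+1)$-strongly contracting.
\end{proof}

One cannot take $\lambda=1$ in the corollary. The $\ell^1$ plane is isometric to the $\ell^\infty$ plane, so it is injective. Its horizontal axis contains every geodesic joining two of its points. However, the axis is not Morse, since by Lemma \ref{lem:three} the three other sides of any square resting on it form a $(3,0)$-quasi-geodesic.

\end{document}
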